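\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Vbar}{\overline{\V}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\FV}{\mathbf{F}\V}
\newcommand{\VF}{\mathbf{V}F}
\newcommand{\FB}{F^{\mathrm{B}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\barotimes}{\mathbin{\bar{\otimes}}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}

\title{Universal Correlators and\\ Costello-Gwilliam Factorization Algebras}
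\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruegmann proved that every Z-graded vertex algebra comes from a holomorphic factorization algebra on the complex plane.
We give a short proof of this theorem.
The value of the factorization algebra on an open set is defined as the target of the universal system of correlation functions on that set.
Multiplicativity, Weiss codescent, and the recovery of the vertex algebra are then read off from one local identity.
\end{abstract}

\noindent
A vertex algebra describes a chiral conformal field theory through fields inserted at points.
A factorization algebra describes it through observables supported in open sets.
Costello and Gwilliam~\cite{CG} extract a vertex algebra from any sufficiently well-behaved factorization algebra on~$\C$, and Bruegmann~\cite{Bruegmann} showed that every $\Z$-graded vertex algebra is obtained by this kind of procedure.
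This article gives a simpler proof of his result.

\begin{theorem*}
Every $\Z$-graded vertex algebra~$\V$ is isomorphic to the vertex algebra associated with some factorization algebra~$\FV$ on~$\C$.
\end{theorem*}

The precise version is Theorem~\ref{theorem:Main}, whose hypotheses and conclusions are those of~\cite{Bruegmann}.
In particular, $\FV$ takes values in complete bornological vector spaces, the homogeneous components of~$\V$ may be infinite-dimensional, and the grading need not be bounded from below.

Bruegmann builds~$\FV(U)$ from analytic functionals on the configuration spaces of~$U$ and divides by the relations that hold on discs.
He then has to prove that both the functionals and the relations are local.
We specify the maps out of~$\FV(U)$ instead.
A \emph{correlator} on~$U$ with values in a space~$X$ assigns a vector in~$X$ to elements of~$\V$ inserted at distinct points of~$U$.
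It is multilinear, symmetric, and holomorphic, and it obeys one identity: when a cluster of insertions is contracted towards a point~$x$ by a factor~$t$, the coefficient of~$t^k$ is found by inserting at~$x$ the degree~$k$ part of the product of the cluster.
We define~$\FV(U)$ by
\[
  \Hom(\FV(U),X)=\{\text{correlators on $U$ with values in $X$}\}.
\]

The identity only involves points arbitrarily close to a given configuration.
Therefore correlators glue along Weiss covers, which is codescent.
For the same reason, the tensor product of correlators on disjoint sets is a correlator, which inverts the multiplication map.
At the center of a disc, the identity says that the projection to the $k$-th weight space factors through~$\V_k$, and this recovers~$\V$ with its multiplication.
The analysis involved is that of power series.
Nuclear spaces, approximation on Stein manifolds, the cosheaf property and the tensor product formula for analytic functionals, and the density argument for relations, all of which enter the proof in~\cite{Bruegmann}, are not needed.

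We take the definitions from~\cite{Bruegmann} but use none of the results proved there.
Like that article, we present vertex algebras by their $n$-point functions, that is, as geometric vertex algebras, and we quote the dictionary between the two descriptions.

Section~\ref{section:Correlators} constructs~$\FV$ as a holomorphic prefactorization algebra and computes its vertex algebra.
Section~\ref{section:Factorization} shows that it is a factorization algebra, which completes the proof.
The appendix, on which the proof does not depend, shows that our~$\FV$ is isomorphic to Bruegmann's.

\tableofcontents

\section{Correlators and Prefactorization Algebras}\label{section:Correlators}

The first two subsections collect definitions.
The third introduces correlators and proves two facts about them: there is a universal one, and the linear map classifying a correlator depends holomorphically on parameters.
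From these facts, the fourth subsection obtains the structure maps of~$\FV$, and the fifth recovers~$\V$.

\paragraph{Related work.}
The closest work is~\cite{Bruegmann}, where the construction is attributed to a suggestion of Henriques inspired by Huang's completions of vertex algebras~\cite{HuangFunctional}.
The maps~$\iota$ and~$\ev_k$ of Section~\ref{subsection:Back} are modeled on Bruegmann's comparison and evaluation maps.
Following~\cite{CG}, he derives the associativity of the extracted vertex algebra from a Laurent expansion in a dilation parameter; we turn this expansion into a definition.
Systems of correlation functions constrained by operator product expansions are a standard way to describe conformal blocks~\cite{Zhu,FBZ}.
Gaberdiel and Goddard~\cite{GG} attach spaces to subsets of the sphere by starting from formal insertions and identifying those which no amplitude distinguishes, and Proposition~\ref{proposition:Universal} is in the same spirit.
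Linearizing holomorphic maps by a universal one is also a known device, see~\cite{MujicaNachbin}.

\subsection{Bornological Preliminaries}

All vector spaces are complex.
A \emph{bornological vector space} is a vector space with a class of \emph{bounded} subsets which contains the points and is closed under subsets, finite unions, scalar multiples, and absolutely convex hulls.
A \emph{Banach subobject} is a linear subspace with a complete norm whose unit ball is bounded.
The space is \emph{complete} if each bounded set is a norm-bounded subset of a Banach subobject.
From now on, \emph{space} means complete bornological vector space, and a linear or multilinear map is \emph{bounded} if it takes bounded sets to bounded sets.
Finitely many Banach subobjects of a space embed continuously into a common one, and a bounded linear map sends each Banach subobject continuously into a Banach subobject.
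We use the following basic facts, for which see~\cite{HogbeNlend} and~\cite[Chapter~1]{Meyer}.
\begin{itemize}
\item
The coproduct of spaces is their direct sum.
Its bounded sets are the subsets of finite sums of bounded subsets of the summands.
A direct sum of copies of~$\C$ is called \emph{discrete}.
Its Banach subobjects are finite-dimensional, and every linear map out of it is bounded.
\item
A linear subspace~$N\subseteq X$ is \emph{b-closed} if its intersection with each Banach subobject is closed.
Intersections of kernels of bounded linear maps are examples.
For b-closed~$N$, the quotient~$X/N$ is a space whose bounded sets are the images of those of~$X$.
\item
The bounded linear maps~$X\to X'$ form a space~$\Hom(X,X')$, in which~$H$ is bounded if~$H(B)$ is bounded for every bounded~$B\subseteq X$.
The completed tensor product~$\barotimes$ is a symmetric monoidal structure with unit~$\C$.
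Bounded linear maps~$X\barotimes X'\to X''$ correspond to bounded bilinear maps~$X\times X'\to X''$ and to bounded linear maps~$X'\to\Hom(X,X'')$.
The first correspondence extends to any number of factors.
\end{itemize}

\begin{definition}
Let~$\Omega\subseteq\C^n$ be open and let~$X$ be a space.
A function~$\Omega\to X$ is \emph{holomorphic} if it is locally a holomorphic function with values in a Banach subobject.
We write~$\Oh(\Omega;X)$ for the vector space of such functions.
\end{definition}

Near a compact subset of~$\Omega$ a single Banach subobject suffices, so Cauchy's formula and the Taylor and Laurent expansions carry over from Banach spaces.
For~$f$ holomorphic on a punctured disc around~$0$, we denote the Laurent coefficients by
\[
  [t^k]\,f(t)=\frac{1}{2\pi i}\oint t^{-k-1}f(t)\,dt .
\]
Bounded linear and multilinear maps preserve holomorphy, and bounded linear maps commute with~$[t^k]$.

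Let~$P\subseteq\C^n$ be a closed polydisc with center~$p$, radii~$r_i>0$, and interior~$P^\circ$.
For~$\alpha\in\N^n$, put~$z_P^\alpha=\prod_i((z_i-p_i)/r_i)^{\alpha_i}$.
These monomials are the components of a holomorphic function
\[
  e_P:P^\circ\longrightarrow\ell^1(\N^n),\qquad z\longmapsto(z_P^\alpha)_\alpha .
\]

\begin{lemma}\label{lemma:Taylor}
For each bounded family~$(f_\alpha)$ in a space~$X$, the series~$\sum_\alpha f_\alpha z_P^\alpha$ defines a holomorphic function on~$P^\circ$ which determines the~$f_\alpha$.
If~$f$ is holomorphic near~$P$, then~$f|_{P^\circ}$ is of this form.
Equivalently, $f|_{P^\circ}=T\circ e_P$ for a unique bounded linear map~$T:\ell^1(\N^n)\to X$.
\end{lemma}

\begin{proof}
We may work in one Banach subobject.
The first claim follows by comparison with a geometric series.
The second is Taylor's theorem together with Cauchy's inequalities~$\|f_\alpha\|\leq\sup_P\|f\|$.
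For the third, bounded linear maps~$T$ correspond to bounded families~$(f_\alpha)$ through their values on the standard basis, and then~$Te_P(z)=\sum_\alpha f_\alpha z_P^\alpha$.
\end{proof}

\subsection{Geometric Vertex Algebras and Prefactorization Algebras}

For~$U\subseteq\C$, let~$U^n\setminus\Delta$ be the set of $n$-tuples of distinct points of~$U$.
For~$n=0$ this is a point, even if~$U$ is empty.
Given a graded vector space~$\V=\bigoplus_{k\in\Z}\V_k$, we regard each~$\V_k$ as a discrete space, put~$\Vbar=\prod_k\V_k$, and write~$p_k:\Vbar\to\V_k$ for the projections.
A number~$t\in\C^\times$ acts on~$\V$, $\Vbar$, and~$\V^{\otimes n}$ as multiplication by~$t^k$ in degree~$k$, written~$a\mapsto t.a$.
Our functions have arguments~$(a,z)$ with~$a\in\V^{\otimes n}$ and~$z\in\C^n\setminus\Delta$.
We abbreviate~$(a\otimes b,(z,w))$ to~$(a,z;b,w)$, and we write~$x+tw$ for the tuple with entries~$x+tw_j$.

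\begin{definition}[\cite{Geometric}]
A \emph{geometric vertex algebra} is a graded vector space~$\V$ with elements~$\mu(a,z)\in\Vbar$ for~$n\geq0$, $a\in\V^{\otimes n}$, and~$z\in\C^n\setminus\Delta$.
They are linear in~$a$, each~$p_l\mu(a,z)\in\V_l$ is holomorphic in~$z$, and the following axioms hold.
\begin{itemize}
\item (permutation invariance)
Applying the same permutation to the tensor factors of~$a$ and the entries of~$z$ does not change~$\mu(a,z)$.
\item (insertion at zero)
$\mu(a,0)=a$ for~$a\in\V$.
\item (equivariance)
$\mu(t.a,tz)=t.\mu(a,z)$ for~$t\in\C^\times$.
\item (associativity)
Let~$m,n\geq0$, $a\in\V^{\otimes m}$, $b\in\V^{\otimes n}$, and~$l\in\Z$.
For~$(z,x)\in\C^{m+1}\setminus\Delta$ and~$w\in\C^n\setminus\Delta$ with~$|w_j|<|z_i-x|$ for all~$i,j$,
\[
  p_l\mu(a,z;b,x+w)=\sum_{k\in\Z}p_l\mu(a,z;p_k\mu(b,w),x).
\]
On each compact set of such~$(z,x,w)$, the summands take values in a common finite-dimensional subspace and their supremum norms are summable.
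\item (meromorphicity)
For~$a,b\in\V$, some~$z^d\mu(a,z;b,0)$ with~$d\in\Z$ extends holomorphically to~$z=0$ in every component.
\end{itemize}
\end{definition}

The dictionary with vertex algebras is the following theorem of~\cite{Geometric}, a variant of one of Huang~\cite{HuangBook}.
We need it only to pass from Theorem~\ref{theorem:Main} to the wording of the introduction.

\begin{theorem}[\cite{Geometric}]\label{theorem:Dictionary}
A $\Z$-graded vertex algebra carries a unique structure of geometric vertex algebra with
\[
  \mu(a_1\otimes\dots\otimes a_n,z)=Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\quad\text{for }|z_1|>\dots>|z_n| .
\]
This defines an isomorphism between the categories of $\Z$-graded vertex algebras and of geometric vertex algebras.
\end{theorem}

Let~$G=\C^\times\ltimes\C$ be the group of maps~$g(z)=\lambda z+\tau$, viewed as an open subset of~$\C^2$.
It acts on~$\V^{\otimes n}$ by~$g.a=\lambda.a$.

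\begin{definition}
A \emph{prefactorization algebra}~$F$ on~$\C$ consists of a space~$F(U)$ for each open~$U\subseteq\C$, a unit~$1\in F(\emptyset)$, and bounded linear maps
\[
  M^{U,U'}_W:F(U)\barotimes F(U')\longrightarrow F(W)
\]
for disjoint open~$U,U'\subseteq W$.
We require that~$M^{U,\emptyset}_U(v\otimes1)=v$, that~$M$ is symmetric in its two inputs, and that the two bracketings of a triple product agree for all intermediate open sets for which they are defined.
Iteration gives products~$M^{U_1,\dots,U_n}_W$ for~$n\geq0$, including the \emph{extension maps}~$M^U_W=M^{U,\emptyset}_W(-\otimes1)$.

An \emph{affine-linearly invariant} prefactorization algebra has, in addition, bounded linear maps~$\sigma_g:F(U)\to F(gU)$ for~$g\in G$ which respect the unit and the products and satisfy~$\sigma_{\id}=\id$ and~$\sigma_g\sigma_h=\sigma_{gh}$.
It is \emph{holomorphic} if, for all open~$U$ and~$W$, the function
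\[
  \rho_{U,W}(g)=M^{gU}_W\circ\sigma_g\in\Hom(F(U),F(W))
\]
is holomorphic on the interior of~$\{g\in G\mid gU\subseteq W\}$.
\end{definition}

Next we recall from~\cite[Section~1.3]{Bruegmann} what is extracted from a holomorphic~$F$.
Let~$B_R$ be the open disc of radius~$R$ around~$0$.
For~$0<|t|<1$, let~$\rho(t)$ be the value of~$\rho_{B_R,B_R}$ at the dilation by~$t$.
Put
\[
  F(B_R)_k=\{v\in F(B_R)\mid\rho(t)v=t^kv\text{ for all }t\},\qquad l_k=[t^k]\,\rho(t),
\]
where~$F(B_R)_k$ has the subspace bornology and~$l_k\in\Hom(F(B_R),F(B_R))$.
The graded space~$\VF$ has the components~$\VF_k=\lim_{R}F(B_R)_k$, the limit being taken along the extension maps.
These are the weight spaces of the costalk of~$F$ at~$0$.
With~$\pi_R:\VF\to F(B_R)$ the natural map, the multiplication~$\widetilde\mu$ of~$\VF$ is defined by
\begin{equation}\label{equation:Extraction}
  \pi_Rp_k\widetilde\mu(v_1\otimes\dots\otimes v_n,z)
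  =l_kM^{z_1+B_r,\dots,z_n+B_r}_{B_R}\bigl(\sigma_{z_1}\pi_rv_1\otimes\dots\otimes\sigma_{z_n}\pi_rv_n\bigr).
\end{equation}
Here~$\sigma_{z_i}$ is translation by~$z_i$, and the discs~$z_i+B_r$ are disjoint and contained in~$B_R$.
One says that~$F$ has \emph{discrete weight spaces} if all~$\VF_k$ are discrete, and \emph{meromorphic operator product expansion} if moreover~$\widetilde\mu$ satisfies the meromorphicity axiom.
Then~$(\VF,\widetilde\mu)$ is the \emph{associated geometric vertex algebra}.
We do not need to know that this procedure works in general, since we will compute its result for our~$F$.

\subsection{The Universal Correlator}

We fix a geometric vertex algebra~$\V$ for the rest of the article.

\begin{definition}
Let~$U\subseteq\C$ be open and let~$X$ be a space.
A \emph{correlator} on~$U$ with values in~$X$ is a sequence of linear maps
\[
  \varphi:\V^{\otimes n}\longrightarrow\Oh(U^n\setminus\Delta;X),\qquad n\geq0,
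\]
whose values~$\varphi(a,z)$ are permutation invariant and satisfy the \emph{cluster identity}
\begin{equation}\label{equation:Cluster}
  [t^k]\,\varphi(a,z;t.b,x+tw)=\varphi(a,z;p_k\mu(b,w),x)
\end{equation}
for all~$m,n\geq0$, $a\in\V^{\otimes m}$, $b\in\V^{\otimes n}$, $(z,x)\in U^{m+1}\setminus\Delta$, $w\in\C^n\setminus\Delta$, and~$k\in\Z$.
\end{definition}

For small~$t\neq0$, the points~$x+tw_j$ lie in~$U$ and are distinct from each other and from the~$z_i$.
Since~$t.b$ is a Laurent polynomial in~$t$, the function on the left of~\eqref{equation:Cluster} is holomorphic on a punctured disc, as required.

\begin{example}
For~$n=0$, the cluster identity says that inserting the vacuum has no effect.
For~$n=2$ and~$w=(1,0)$, it is the familiar operator product expansion
\[
  \varphi(a,z;b_1,x+t;b_2,x)=\sum_{j\in\Z}\varphi\bigl(a,z;(b_1)_{(j)}b_2,x\bigr)\,t^{-j-1}.
\]
\end{example}

\begin{lemma}\label{lemma:MuIsCorrelator}
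For each~$l\in\Z$, the functions~$p_l\mu$ form a correlator on~$\C$ with values in~$\V_l$.
\end{lemma}

\begin{proof}
Only~\eqref{equation:Cluster} needs an argument, and we may take~$b$ homogeneous.
For small~$t\neq0$, associativity and equivariance give
\begin{align*}
  p_l\mu(a,z;t.b,x+tw)&=\sum_kp_l\mu(a,z;p_k\mu(t.b,tw),x)\\
  &=\sum_kt^k\,p_l\mu(a,z;p_k\mu(b,w),x).
\end{align*}
On a small circle around~$t=0$, the sum converges uniformly in a finite-dimensional space, so we may read off the coefficient of~$t^k$.
\end{proof}

\begin{lemma}\label{lemma:Operations}
Let~$\varphi$ be a correlator on~$W$, and let~$U\subseteq\C$ be open.
Each of the following functions of~$(a,z)$ is a correlator on~$U$:
\begin{enumerate}
\item[(i)] $L\varphi(a,z)$, if~$U\subseteq W$ and~$L$ is a bounded linear map;
\item[(ii)] $\varphi(a,z;c,y)$, if~$U\subseteq W$ and we fix~$c\in\V^{\otimes n}$ and~$y\in(W\setminus U)^n\setminus\Delta$;
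\item[(iii)] $\varphi(g.a,gz)$, if~$g\in G$ and~$gU\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Again only~\eqref{equation:Cluster} needs an argument.
In~(i), $L$ commutes with~$[t^k]$.
In~(ii), permutation invariance lets us count~$(c,y)$ among the insertions outside the cluster.
In~(iii), write~$g(z)=\lambda z+\tau$, so that~$g(x+tw)=gx+\lambda tw$.
Then
\begin{align*}
  [t^k]\,\varphi(g.a,gz;(\lambda t).b,gx+\lambda tw)&=\lambda^k\varphi(g.a,gz;p_k\mu(b,w),gx)\\
  &=\varphi(g.a,gz;g.p_k\mu(b,w),gx).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{proposition:Universal}
For each open~$U\subseteq\C$, there are a space~$F(U)$ and a correlator~$\delta_U$ on~$U$ with values in~$F(U)$ such that every correlator~$\varphi$ on~$U$, with values in any space~$X$, equals~$\widehat\varphi\circ\delta_U$ for a unique bounded linear map~$\widehat\varphi:F(U)\to X$.
\end{proposition}

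\begin{proof}
Let
\[
  E(U)=\bigoplus_{(a,P)}\ell^1(\N^n),
\]
where the sum runs over all~$n\geq0$, all~$a\in\V^{\otimes n}$, and all closed polydiscs~$P\subseteq U^n\setminus\Delta$.
Write~$e_{a,P}:P^\circ\to E(U)$ for the function~$e_P$ with values in the summand~$(a,P)$.
By Lemma~\ref{lemma:Taylor}, each correlator~$\varphi$ with values in a space~$X$ determines a unique bounded linear map~$T_\varphi:E(U)\to X$ with
\begin{equation}\label{equation:T}
  T_\varphi e_{a,P}(z)=\varphi(a,z)\quad\text{for all }(a,P)\text{ and }z\in P^\circ .
\end{equation}
Let~$N(U)$ be the subspace of vectors annihilated by~$T_\varphi$ for all~$X$ and~$\varphi$.
It is b-closed, so~$F(U)=E(U)/N(U)$ is a space.
Each~$T_\varphi$ induces a bounded linear map~$\widehat\varphi$ on~$F(U)$.
By construction, two elements of~$F(U)$ are equal as soon as every~$\widehat\varphi$ takes the same value on them.

Define~$\delta_U(a,z)$ as the class of~$e_{a,P}(z)$ for any~$P$ with~$z\in P^\circ$.
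Its image under~$\widehat\varphi$ is~$\varphi(a,z)$, so it does not depend on~$P$.
It is holomorphic in~$z$ because the~$e_{a,P}$ are.
Linearity in~$a$, permutation invariance, and the cluster identity hold after applying any~$\widehat\varphi$, and hence they hold for~$\delta_U$.
Finally, if a bounded linear map~$L$ satisfies~$L\circ\delta_U=\varphi$, then its composite with the quotient map satisfies~\eqref{equation:T}.
This composite is therefore~$T_\varphi$, and~$L=\widehat\varphi$.
\end{proof}

We set~$\FV=F$, and we call the vectors~$\delta_U(a,z)$ the \emph{generators} of~$F(U)$.

\begin{remark}\label{remark:Generators}
By uniqueness, two bounded linear maps out of~$F(U)$ which agree on generators are equal.
Applying this to one variable at a time, two bounded linear maps out of~$F(U_1)\barotimes\dots\barotimes F(U_n)$ are equal if they agree on tensor products of generators.
\end{remark}

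\begin{proposition}\label{proposition:Parameters}
Let~$S\subseteq\C^d$ be open, and let~$(\varphi_s)_{s\in S}$ be correlators on~$U$ with values in~$X$.
Suppose that~$\varphi_s(a,z)$ is holomorphic in~$(s,z)$ for every~$a$.
Then~$s\mapsto\widehat{\varphi_s}$ is a holomorphic function~$S\to\Hom(F(U),X)$.
\end{proposition}

\begin{proof}
Fix a closed polydisc~$Q\subseteq S$.
For each~$(a,P)$, Lemma~\ref{lemma:Taylor} on~$Q\times P$ gives a bounded family~$(f^{a,P}_{\beta\alpha})_{\beta,\alpha}$ in~$X$ with
\[
  \varphi_s(a,z)=\sum_{\beta,\alpha}f^{a,P}_{\beta\alpha}\,s_Q^\beta\,z_P^\alpha\quad\text{on }Q^\circ\times P^\circ .
\]
Let~$T_\beta:E(U)\to X$ be the bounded linear map sending the $\alpha$-th basis vector of the summand~$(a,P)$ to~$f^{a,P}_{\beta\alpha}$.
A bounded subset of~$E(U)$ involves only finitely many summands, so the family~$(T_\beta)$ is bounded in~$\Hom(E(U),X)$.
For~$s\in Q^\circ$, the map~$\sum_\beta T_\beta s_Q^\beta$ satisfies~\eqref{equation:T} for~$\varphi_s$ and thus equals~$T_{\varphi_s}$.

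If~$v\in N(U)$, then~$\sum_\beta(T_\beta v)s_Q^\beta$ vanishes identically, so every~$T_\beta v$ is zero.
Hence the~$T_\beta$ descend to maps~$\widehat T_\beta$ on~$F(U)$.
These again form a bounded family, because bounded subsets of~$F(U)$ lift to bounded subsets of~$E(U)$.
By Lemma~\ref{lemma:Taylor}, $\widehat{\varphi_s}=\sum_\beta\widehat T_\beta s_Q^\beta$ is holomorphic on~$Q^\circ$.
\end{proof}

\subsection{From Correlators to Prefactorization Algebras}

\begin{proposition}\label{proposition:Prefactorization}
The spaces~$F(U)$ form a prefactorization algebra whose unit is the value of~$\delta_\emptyset$ on~$1\in\V^{\otimes0}$ and whose products satisfy
\begin{equation}\label{equation:Product}
  M^{U,U'}_W\bigl(\delta_U(a,z)\otimes\delta_{U'}(c,y)\bigr)=\delta_W(a,z;c,y).
\end{equation}
\end{proposition}

\begin{proof}
Let~$U,U'\subseteq W$ be open and disjoint.
Fix~$c\in\V^{\otimes n}$ and~$y\in(U')^n\setminus\Delta$.
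By Lemma~\ref{lemma:Operations}(ii) and Proposition~\ref{proposition:Universal}, there is a unique
\[
  \psi(c,y)\in\Hom(F(U),F(W))\quad\text{with}\quad\psi(c,y)\,\delta_U(a,z)=\delta_W(a,z;c,y).
\]
It is holomorphic in~$y$ by Proposition~\ref{proposition:Parameters}.
Linearity in~$c$, permutation invariance, and the cluster identity for~$\psi$ are equations between bounded linear maps out of~$F(U)$, so they can be tested on a generator~$\delta_U(a,z)$.
Evaluation at this vector commutes with~$[t^k]$.
The equations then say that~$\delta_W(a,z;c,y)$ is a correlator on~$U'$ as a function of~$(c,y)$, which is Lemma~\ref{lemma:Operations}(ii) again.
Thus~$\psi$ is a correlator on~$U'$.
The resulting map~$\widehat\psi:F(U')\to\Hom(F(U),F(W))$ corresponds to a bounded linear map~$M^{U,U'}_W$ satisfying~\eqref{equation:Product}.

By Remark~\ref{remark:Generators}, the axioms can be checked on generators.
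There, unitality and associativity hold because~\eqref{equation:Product} concatenates the insertions, and symmetry is the permutation invariance of~$\delta_W$.
\end{proof}

In particular, the extension map~$M^U_W$ sends~$\delta_U(a,z)$ to~$\delta_W(a,z)$.

\begin{proposition}\label{proposition:Holomorphic}
The prefactorization algebra~$F$ is affine-linearly invariant and holomorphic, with~$\sigma_g\delta_U(a,z)=\delta_{gU}(g.a,gz)$.
\end{proposition}

\begin{proof}
The maps~$\sigma_g$ exist by Lemma~\ref{lemma:Operations}(iii), and the identities required of them are immediate on generators.
The map~$\rho_{U,W}(g)$ is~$\widehat{\varphi_g}$ for the correlator~$\varphi_g(a,z)=\delta_W(g.a,gz)$.
If~$a$ has degree~$k$ and~$g(z)=\lambda z+\tau$, this equals~$\lambda^k\delta_W(a,\lambda z+\tau)$, which is holomorphic in~$(\lambda,\tau,z)$.
So Proposition~\ref{proposition:Parameters} applies on the interior of~$\{g\mid gU\subseteq W\}$.
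\end{proof}

\subsection{Back to the Geometric Vertex Algebra}\label{subsection:Back}

For a disc~$B_R$, define
\[
  \iota:\V\longrightarrow F(B_R),\qquad\iota(a)=\delta_{B_R}(a,0).
\]
By Lemma~\ref{lemma:MuIsCorrelator}, there are also bounded linear maps
\[
  \ev_k:F(B_R)\longrightarrow\V_k,\qquad\ev_k\delta_{B_R}(a,z)=p_k\mu(a,z).
\]

\begin{proposition}\label{proposition:Recovery}
The maps~$\iota$ induce isomorphisms of spaces~$\V_k\cong\VF_k$ for all~$k$, and these identify~$\mu$ with~$\widetilde\mu$.
\end{proposition}

\begin{proof}
The cluster identity with~$m=0$ and~$x=0$ gives
\begin{equation}\label{equation:Projection}
  l_k\delta_{B_R}(b,w)=[t^k]\,\delta_{B_R}(t.b,tw)=\iota\bigl(p_k\mu(b,w)\bigr).
\end{equation}
Thus the bounded linear maps~$l_k$ and~$\iota\circ\ev_k$ agree on generators, and so they are equal.

If~$a\in\V_k$, then~$\rho(t)\iota(a)=t^k\iota(a)$, so~$\iota(a)\in F(B_R)_k$.
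Moreover, $\ev_k\iota(a)=a$ by insertion at zero.
If~$v\in F(B_R)_k$, then~$v=l_kv=\iota(\ev_kv)$.
Hence~$\iota$ and~$\ev_k$ are mutually inverse bounded linear maps between~$\V_k$ and~$F(B_R)_k$.
They commute with the extension maps between concentric discs, so they identify the limit~$\VF_k$ with~$\V_k$, and~$\pi_R$ with~$\iota$.

Now let~$a=a_1\otimes\dots\otimes a_n$ with~$a_i\in\V$.
Since~$\sigma_{z_i}\iota(a_i)=\delta_{z_i+B_r}(a_i,z_i)$, the product on the right of~\eqref{equation:Extraction} is~$\delta_{B_R}(a,z)$.
By~\eqref{equation:Projection}, equation~\eqref{equation:Extraction} becomes~$\iota(p_k\widetilde\mu(a,z))=\iota(p_k\mu(a,z))$.
As~$\iota$ is injective on~$\V_k$, we conclude that~$\widetilde\mu=\mu$.
\end{proof}

\section{Factorization Algebras}\label{section:Factorization}

Two local-to-global properties of~$F$ remain to be checked.
Both come from the fact that the cluster identity at~$(z,x)$ only sees an arbitrarily small neighborhood of these points.

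\begin{definition}
A prefactorization algebra~$F$ is \emph{multiplicative} if its unit gives an isomorphism~$\C\to F(\emptyset)$ and~$M^{U,U'}_{U\sqcup U'}$ is an isomorphism for all disjoint open~$U$ and~$U'$.

A \emph{Weiss cover} of an open set~$W$ is a family~$\mathcal U$ of open subsets of~$W$ such that each finite subset of~$W$ lies in some member.
We call~$F$ a \emph{Weiss cosheaf} if
\begin{equation}\label{equation:Cosheaf}
  \bigoplus_{U,U'\in\mathcal U}F(U\cap U')\rightrightarrows\bigoplus_{U\in\mathcal U}F(U)\longrightarrow F(W)
\end{equation}
is a coequalizer of complete bornological vector spaces for every such~$W$ and~$\mathcal U$.
A \emph{factorization algebra} is a multiplicative prefactorization algebra which is a Weiss cosheaf.
\end{definition}

\paragraph{Related work.}
Multiplicativity is included in the definition as in~\cite{Bruegmann}.
In algebraic geometry, the sheaves making up a factorization algebra of Beilinson and Drinfeld~\cite{BD} are known to be dual to sheaves of chiral correlation functions, see~\cite{Frenkel}.
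Our definition of~$F$ is an analytic counterpart of this point of view.
For special classes of vertex algebras, there are other constructions.
Factorization envelopes give the affine and Virasoro vertex algebras~\cite{CG,Williams}.
They also give prefactorization algebras for full versions of these~\cite{Vicedo} and for the enveloping vertex algebras of suitable Lie conformal algebras~\cite{NishinakaEnvelopes}.
Nishinaka~\cite{NishinakaNote} treats commutative vertex algebras which are bounded from below and degreewise finite-dimensional.
For arbitrary~$\V$, the only earlier proof we know of is Bruegmann's.

\subsection{Multiplicativity}

\begin{proposition}\label{proposition:Multiplicative}
The prefactorization algebra~$F$ is multiplicative.
\end{proposition}

\begin{proof}
A correlator on~$\emptyset$ consists of its term for~$n=0$, which is an arbitrary linear map~$\C\to X$.
So the unit identifies~$\C$ with~$F(\emptyset)$.

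Let~$U$ and~$U'$ be disjoint and~$W=U\sqcup U'$.
For~$z\in W^n\setminus\Delta$, let~$J$ and~$J'$ be the sets of indices~$i$ with~$z_i\in U$ and~$z_i\in U'$, respectively.
For an elementary tensor~$a$, put
\[
  \theta(a,z)=\delta_U(a_J,z_J)\otimes\delta_{U'}(a_{J'},z_{J'})\in F(U)\barotimes F(U'),
\]
where subscripts select the corresponding factors or entries, and extend linearly in~$a$.
This is permutation invariant, and it is holomorphic in~$z$ because~$J$ is locally constant.
If~$x\in U$, then the whole cluster~$x+tw$ lies in~$U$ for small~$t$.
The cluster identity for~$\theta$ is then the one for~$\delta_U$, tensored with a fixed vector of~$F(U')$.
The case~$x\in U'$ is symmetric.

Thus~$\theta$ is a correlator on~$W$ and gives a map~$\widehat\theta:F(W)\to F(U)\barotimes F(U')$.
By~\eqref{equation:Product} and permutation invariance, $M^{U,U'}_W\circ\widehat\theta$ fixes the generators and~$\widehat\theta\circ M^{U,U'}_W$ fixes the tensor products of generators.
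Both composites are identities by Remark~\ref{remark:Generators}.
\end{proof}

\subsection{Weiss Codescent}

\begin{proposition}\label{proposition:Weiss}
The prefactorization algebra~$F$ is a Weiss cosheaf.
\end{proposition}

\begin{proof}
Let~$\mathcal U$ be a Weiss cover of~$W$ and let~$X$ be a space.
Under Proposition~\ref{proposition:Universal}, precomposition with an extension map corresponds to restriction of correlators.
So~\eqref{equation:Cosheaf} is a coequalizer if $X$-valued correlators~$\varphi_U$ on the sets~$U\in\mathcal U$ which agree on pairwise intersections are always the restrictions of a unique correlator on~$W$.

For each~$n\geq0$, the open sets~$U^n\setminus\Delta$ cover~$W^n\setminus\Delta$, and their pairwise intersections are the sets~$(U\cap U')^n\setminus\Delta$.
Hence the functions~$\varphi_U(a,-)$ glue to a unique holomorphic function~$\varphi(a,-)$ on~$W^n\setminus\Delta$.
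It inherits linearity in~$a$ and permutation invariance.
To check the cluster identity at~$(z,x)$, choose~$U\in\mathcal U$ containing~$x$ and all~$z_i$.
Then~$U$ also contains the cluster~$x+tw$ for small~$t$, so the identity for~$\varphi$ is the identity for~$\varphi_U$.
\end{proof}

\begin{theorem}\label{theorem:Main}
Let~$\V$ be a geometric vertex algebra.
Then~$\FV$ is an affine-linearly invariant holomorphic factorization algebra on~$\C$ with values in complete bornological vector spaces.
It has discrete weight spaces and meromorphic operator product expansion, and~$\mathbf V\FV\cong\V$ as geometric vertex algebras.
\end{theorem}

\begin{proof}
By Propositions~\ref{proposition:Prefactorization} and~\ref{proposition:Holomorphic}, $F=\FV$ is an affine-linearly invariant holomorphic prefactorization algebra.
By Propositions~\ref{proposition:Multiplicative} and~\ref{proposition:Weiss}, it is a factorization algebra.
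Proposition~\ref{proposition:Recovery} identifies~$(\VF,\widetilde\mu)$ with~$(\V,\mu)$, including the bornologies of the homogeneous components.
So these components are discrete, and~$\widetilde\mu$ satisfies all the axioms which~$\mu$ does, meromorphicity among them.
\end{proof}

Combining this with Theorem~\ref{theorem:Dictionary} proves the theorem stated in the introduction.

\appendix
\setcounter{definition}{0}
\renewcommand{\thedefinition}{\thesection.\arabic{definition}}

\section{Comparison with Bruegmann's Construction}

We show that Theorem~\ref{theorem:Main} also applies to the particular object defined in~\cite[Section~1.4]{Bruegmann}, which we denote by~$\FB$ and now recall.

For~$\Omega\subseteq\C^n$ open, let~$\Oh'(\Omega)$ be the space of continuous linear functionals on~$\Oh(\Omega)$.
A set of functionals is bounded if its members obey a common estimate~$|\alpha(h)|\leq C\sup_K|h|$ with~$K\subseteq\Omega$ compact.
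Put
\[
  A(U)=\bigoplus_{n\geq0}\bigl(\Oh'(U^n\setminus\Delta)\otimes\V^{\otimes n}\bigr)_{\Sigma_n},
\]
with the~$\V^{\otimes n}$ discrete.
Let~$\varepsilon_z$ be evaluation at~$z$, and let~$\varepsilon(a,z)\in A(U)$ be the class of~$\varepsilon_z\otimes a$.
External products and pushforwards of functionals give the spaces~$A(U)$ bounded bilinear products for disjoint open sets, a unit, and an action of~$G$, with
\[
  \varepsilon(a,z)\cdot\varepsilon(c,y)=\varepsilon(a,z;c,y),\qquad\sigma_g\varepsilon(a,z)=\varepsilon(g.a,gz).
\]
The evaluation map~$\ev:A(U)\to\Vbar$ sends the class of~$\alpha\otimes a$ to~$(\alpha(p_k\mu(a,-)))_k$.
For an open disc~$D$, let~$R(D)\subseteq A(D)$ be its kernel.
Then~$\FB(U)$ is the quotient of~$A(U)$ by the smallest b-closed subspace containing all products~$R(D)\cdot A(U')$, where~$D\subseteq U$ is a disc and~$U'\subseteq U$ is open and disjoint from~$D$.
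Its structure maps are induced from those of~$A$.

The comparison uses the Oka-Weil theorem~\cite[Corollary~5.2.9]{Hormander}: if~$\Omega$ is Stein and a compact~$K\subseteq\Omega$ equals its $\Oh(\Omega)$-convex hull, then every function holomorphic near~$K$ is a uniform limit on~$K$ of elements of~$\Oh(\Omega)$.
The set~$U^n\setminus\Delta$ is Stein, being the complement of the zero set of~$\prod_{i<j}(z_i-z_j)$ in a product of planar open sets.

\begin{lemma}\label{lemma:Functionals}
Let~$\Omega\subseteq\C^n$ be open and Stein, and let~$X$ be a space.
Sending~$L$ to the function~$z\mapsto L(\varepsilon_z)$ is a bijection~$\Hom(\Oh'(\Omega),X)\to\Oh(\Omega;X)$.
\end{lemma}

\begin{proof}
On a closed polydisc~$P\subseteq\Omega$, the functionals which pick out the coefficients of the monomials~$z_P^\beta$ form a bounded family by Cauchy's inequalities.
So~$z\mapsto\varepsilon_z$ is holomorphic by Lemma~\ref{lemma:Taylor}.
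By the theorems of Hahn-Banach and Riesz, a functional~$\alpha$ with~$|\alpha(h)|\leq C\sup_K|h|$ is integration against a complex measure~$\nu$ on~$K$ of total variation at most~$C$.
Then~$\alpha=\int\varepsilon_z\,d\nu(z)$ in a Banach subobject, so~$L(\alpha)=\int L(\varepsilon_z)\,d\nu(z)$.
This proves injectivity.

Given~$f\in\Oh(\Omega;X)$, define~$L(\alpha)=\int f\,d\nu$.
For this to be well defined, the integral must vanish whenever~$\nu$ annihilates~$\Oh(\Omega)$.
Replace~$K$ by its $\Oh(\Omega)$-convex hull, which is compact, and choose a Banach subobject in which~$f$ is holomorphic near~$K$.
For each continuous functional~$\xi$ on this Banach space, the Oka-Weil theorem gives~$\int\xi\circ f\,d\nu=0$.
Hence~$\int f\,d\nu=0$.
The map~$L$ is linear, it is bounded since~$\|L(\alpha)\|\leq C\sup_K\|f\|$, and~$L(\varepsilon_z)=f(z)$.
\end{proof}

\begin{proposition}
There are isomorphisms~$\FB(U)\cong F(U)$ which send the class of~$\varepsilon(a,z)$ to~$\delta_U(a,z)$ and respect the units, the products, and the action of~$G$.
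\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:Functionals}, bounded linear maps~$A(U)\to X$ correspond, through their values on the~$\varepsilon(a,z)$, to permutation invariant sequences of linear maps~$\V^{\otimes n}\to\Oh(U^n\setminus\Delta;X)$.
So~$\delta_U$ defines a map~$q_U:A(U)\to F(U)$.
The maps~$q_U$ respect the units, the products, and the action of~$G$, as one checks on the~$\varepsilon(a,z)$.
We show that~$q_U$ factors through~$\FB(U)$ and that the classes of the~$\varepsilon(a,z)$ form an $\FB(U)$-valued correlator.
This yields maps in both directions, which are mutually inverse because they exchange~$\delta_U(a,z)$ and the class of~$\varepsilon(a,z)$.

For the first claim, it suffices to show that~$q_D(r)=0$ for a disc~$D$ and~$r\in R(D)$.
Let~$x$ be the center of~$D$, and write~$r$ as a finite sum~$\sum_i\int\varepsilon(b_i,w)\,d\nu_i(w)$ with compactly supported measures~$\nu_i$.
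The function
\[
  h(t)=\sum_i\int\delta_D\bigl(t.b_i,x+t(w-x)\bigr)\,d\nu_i(w)
\]
is holomorphic on a punctured disc of radius greater than~$1$, and~$h(1)=q_D(r)$.
By the cluster identity, $[t^k]\,h(t)=\delta_D(u_k,x)$, where
\[
  u_k=\sum_i\int p_k\mu(b_i,w-x)\,d\nu_i(w)=\sum_{j\in\Z}p_k\mu\bigl(p_j\ev(r),-x\bigr)=0 .
\]
The middle equality is associativity for~$m=0$, integrated term by term.
Thus~$h=0$ and~$q_D(r)=0$.

For the second claim, only the cluster identity needs checking.
Given its data, choose a disc~$D\subseteq U$ around~$x$ whose closure contains no~$z_i$, and put
\[
  r=[t^k]\,\varepsilon(t.b,x+tw)-\varepsilon(p_k\mu(b,w),x)\in A(D).
\]
By Lemma~\ref{lemma:MuIsCorrelator}, $r\in R(D)$.
The difference of the two sides of~\eqref{equation:Cluster} is the class of~$r\cdot\varepsilon(a,z)\in R(D)\cdot A(U\setminus\overline D)$, which is zero in~$\FB(U)$.
\end{proof}

\end{document}
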